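\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\GL}{\mathrm{GL}_2^+}
\newcommand{\Sp}{\mathrm{Sp}}

\begin{document}

\title{Counting $z$-knotted fullerenes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{fullerene, triangulation, zigzag, flat surface}

\maketitle

\begin{abstract}
A fullerene is a three-regular plane graph whose faces are pentagons and hexagons.
It is $z$-knotted if it has only one zigzag, i.e. only one closed walk turning alternately left and right.
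The number of fullerenes with $n$ vertices is of order $n^9$.
We show that for every sufficiently large even $n$ at least $cn^{17/2}$ of them are $z$-knotted.
A bound of the same order holds in every non-empty open set of shapes.
\end{abstract}

\section{Introduction}
Let us walk along the edges of the dodecahedron, turning alternately to the left and to the right.
The walk closes after ten steps, and six such walks cover every edge twice.
Closed walks of this kind exist in every map and are called {\it zigzags}.
A map and its dual have the same zigzags.
If there is only one of them (up to reversing), the map is {\it $z$-knotted}.
Its zigzag is then a Gauss code; for a plane graph this happens exactly when the number of spanning trees is odd \cite[Chapter 17]{GR}.

Pankov and Tyc \cite{PT} proved that each triangulation of a closed surface has a $z$-knotted subdivision.
They glue into a face a disc which joins the zigzags passing through this face.
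This changes the vertex degrees, so it does not apply to the class where zigzags have been studied most, the {\it fullerenes} \cite{DDF,DDS}.
These are the three-regular polyhedra with twelve pentagonal faces and all other faces hexagonal.

Deza, Dutour and Fowler \cite{DDF} counted the $z$-knotted fullerenes with at most $74$ vertices (see also \cite{OEIS}).
The smallest has $34$ vertices, and there is none with $36$.
Among the $199$, $1812$ and $14246$ fullerenes with $48$, $60$ and $74$ vertices, respectively $23$, $206$ and $1970$ are $z$-knotted.
This raises the question of how many there are for large $n$.
The number of all fullerenes with $n$ vertices ($n$ even) is of order $n^9$ \cite{Th,ES2}.
The Goldberg--Coxeter construction gives families with two integer parameters whose zigzags can be computed \cite{DD}, but such a family has only $O(n)$ members with at most $n$ vertices.
We do not know of an earlier proof that $z$-knotted fullerenes exist for all large even $n$.

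Our main result (Theorem \ref{main}) gives at least $cn^{17/2}$ of them for every large even $n$.
So their number is determined up to a factor $\sqrt n$.
The data suggest a positive proportion; we do not prove this.

The zigzags of a fullerene form a simple multicurve on a surface of genus $10$.
Connected curves have positive density among all multicurves, by Mirzakhani \cite{Mi} and, in strata of flat surfaces, by Delecroix, Goujard, Zograf and Zorich \cite{DGZZ}.
However, fullerenes fill only a $20$-dimensional subspace of a $30$-dimensional stratum, and these theorems say nothing about such a subspace.

We get round this in three steps.
First, we find a hyperplane in the space of fullerenes near which the surface of genus $10$ is a connected sum of two surfaces of genus $5$ (Section 6).
Passing to this hyperplane costs the factor $\sqrt n$.
As in \cite{PT}, the zigzags of the sum are determined by the $z$-monodromies of the summands.
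Second, we show that summands with a given $z$-monodromy are equidistributed along almost all lines of any rational direction (Section 5).
This extends the horocycle argument of \cite{DGZZ} and allows us to impose the ten missing linear equations.
Third, Dehn twists remove all congruence obstructions (Section 4), and the circle method fixes the number of vertices (Section 7).

\section{Zigzags in flat surfaces}

\subsection{Quadratic differentials}
We use the strata $\cQ(3^{12})$ and $\cQ(1,3^5)$ of quadratic differentials, of genus $10$ and $5$.
A zero of order $k$ is a cone point of angle $(k+2)\pi$.
Both strata are non-empty and connected \cite{La}.

A surface $X$ in one of them has a double cover with an abelian differential $\omega$, branched at all zeros.
Write $[\omega]=x+iy$.
The {\it real part} $x$ and the {\it imaginary part} $y$ lie in the anti-invariant real cohomology of the cover.
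This space has dimension $30$ or $14$, and it coincides with the anti-invariant cohomology relative to the zeros.
It carries a symplectic form such that $\langle x,y\rangle$ is the area of $X$.
The pair $(x,y)$ gives local coordinates, and $\GL=\GL(\R)$ acts linearly on it.
A class is {\it integral} if it takes integer values on all arcs joining zeros.
If $x$ is rational, then $X$ is a union of vertical cylinders, and we write $z(X)$ for the sum of their widths.

\begin{lemma}\label{const}
Along a path of surfaces with constant real part, the vertical measured foliation does not change, up to homeomorphism.
The same is true for surfaces with boundary made of saddle connections.
\end{lemma}

\begin{proof}
A triangulation by saddle connections persists under small deformations.
The map which is affine on each triangle preserves the horizontal components of all vectors.
\end{proof}

Let $\Delta$ be such a triangulation.
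A pair $(x,y)$ assigns a plane vector to every edge.
We call the pair {\it $\Delta$-positive} if all triangles are non-degenerate and positively oriented; they then form a surface $X_\Delta(x,y)$.
For fixed $x$ the admissible $y$ form a convex set.
Hence $z_\Delta(x)=z(X_\Delta(x,y))$ does not depend on $y$.

\begin{lemma}\label{zar}
Let $O$ be a non-empty open set of marked surfaces in one of the two strata.
The mapping classes $\gamma$ with $\gamma O\cap\GL O\neq\emptyset$ generate a Zariski dense subgroup of the symplectic group.
\end{lemma}

\begin{proof}
Surfaces consisting of one horizontal cylinder are dense \cite{La}.
For such a surface a suitable horizontal shear changes the marking by a Dehn twist, which acts as a transvection in the direction $y$.
So the Zariski closure contains all transvections in a set of directions which is dense in an open set, and hence all transvections.
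\end{proof}

\subsection{Fullerenes}
Put $\zeta=e^{\pi i/3}$, $\cE=\Z[\zeta]$ and $\theta=2\zeta-1=\sqrt{-3}$.
For twelve distinct points $t_k$ of the Riemann sphere $S$ consider the curve
$$\hat S:\quad v^6=\prod_{k=1}^{12}(t-t_k),$$
a non-zero multiple $\omega$ of $dt/v$, and the deck transformation $\tau$ with $\tau^*\omega=\zeta\omega$.
Then $|\omega|$ is a flat metric on $S$ with twelve cone points of angle $5\pi/3$.
Let $\cF$ be the space of all such $\omega$, where the twelve points vary in their Teichm\"uller space.
It is a connected $\C^*$-bundle over this space.
The lifted mapping class group acts on $\cF$ properly discontinuously and commutes with $\C^*$.

We identify $P\in\cF$ with the marked surface $\hat S/\tau^3\in\cQ(3^{12})$, whose double cover is $\hat S$.
Let $H$ be the $30$-dimensional space of real parts, and let $V\subset H$ be the kernel of $\tau^2-\tau+1$.
This is a symplectic subspace of dimension $20$.
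The real part $x(P)$ defines a local homeomorphism $\cF\to V$ \cite{Th}.
It is $\C^*$-equivariant for the complex structure on $V$ in which $\zeta$ acts as $\tau^*$.
Let $\Lambda$ be the $\cE$-lattice of integral classes in $V$.
We call $P$ {\it integral} if $x(P)\in\Lambda$.

\begin{lemma}\label{tile}
An integral $P$ defines a tiling of $S$ by equilateral triangles of height $1$ with vertex degrees $5$ and $6$.
The dual of every fullerene arises in this way, and its number of zigzags is $z(P)$.
\end{lemma}

\begin{proof}
The periods $w$ of $\omega$ satisfy $\operatorname{Re}(\zeta^kw)\in\Z$ for all $k$.
Such $w$ are the vertices of a plane tiling by equilateral triangles of height $1$, and we pull this tiling back.
Conversely, a tiling defines $\omega$.
A regular point of $\hat S/\tau^3$ is a point of $S$ with one of the three edge directions declared vertical.
The vertical edges cut this surface into strips of width $1$.
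Each strip crosses a cyclic sequence of edges which share alternately their left and right ends, i.e. a zigzag.
Every zigzag, up to reversing, comes from exactly one strip.
\end{proof}

If $P$ is integral and $z(P)=1$, we call both $P$ and the vector $x(P)$ {\it $z$-knotted}.
We need two facts about $\Lambda$; see \cite{Th} and \cite[Section 3]{ES1}.
\begin{enumerate}
\item[(T1)] There is a $\zeta$-invariant even unimodular form $B$ on $\Lambda$ such that $B(x,x)$ is the number of triangles. We put $Q(x)=B(x,x)/2$.
\item[(T2)] There are an $\cE$-basis $r_1,\dots,r_{10}$ of $\Lambda$ and a basis $h_1,\dots,h_{10}$ of the $\cE$-dual such that all $h_k(r_{k\pm1})$ are units, and the maps $x\mapsto x+h_k(x)r_k$ have order $3$ and are induced by mapping classes.
\end{enumerate}
Comparing areas, we get $\langle x,y\rangle=B(x,\theta y)$.
Let $\Gamma$ be the group generated by $\zeta$ and the reflections from (T2).
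It preserves $B$ and the set of $z$-knotted vectors.
For every prime ideal $\mathfrak p$ of $\cE$ it acts irreducibly on $\Lambda/\mathfrak p\Lambda$.
Indeed, a non-zero invariant subspace contains some $r_k$, and then all of them.

\section{Main result}
The {\it shape} of an oriented fullerene is the similarity class of the flat sphere made of the equilateral triangles of its dual.
Shapes are points of the moduli space of flat spheres with twelve cone points of angle $5\pi/3$, which has complex dimension $9$.

\begin{theorem}\label{main}
For every non-empty open set of shapes there is $c>0$ with the following property.
If $n$ is even and sufficiently large, then at least $c\,n^{17/2}$ pairwise non-isomorphic $z$-knotted fullerenes with exactly $n$ vertices have their shapes in this set.
\end{theorem}

\begin{rem}
So the proportion of $z$-knotted fullerenes is at least a constant times $n^{-1/2}$.
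If the set of shapes is relatively compact, the distances between the pentagons are of order $\sqrt n$.
In particular, $z$-knotted fullerenes with isolated pentagons exist for all large even $n$.
Our proof gives no explicit value for $c$ or for the threshold on $n$.
\end{rem}

\section{Twists}
We use one computed fact: there is a $z$-knotted fullerene with $48$ vertices \cite{DDF,OEIS}.
Let $c_0$ be its vector, so $Q(c_0)=24$.
We have $c_0\notin\theta\Lambda$, since otherwise there would be a tiling with $16$ triangles, hence $10$ vertices, and twelve cone points.
Also, no $z$-knotted vector is divisible by an integer $p>1$, because $z(pP)=p\,z(P)$.

For $P,P'\in\cF$ we write $P\to P'$ if some triangulation $\Delta$ is realized by saddle connections on both surfaces and $(x(P),x(P'))$ is $\Delta$-positive.
This relation is open and is not affected by positive scalings of $P$ or $P'$.

\begin{lemma}\label{twist}
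Let $P\to P'$ be integral points with real parts $x$ and $c$.
Then $z_\Delta(x+Kc)=z(P)$ for all sufficiently divisible integers $K$.
If $P'$ is $z$-knotted, this holds for all multiples $K$ of $\langle x,c\rangle$.
\end{lemma}

\begin{proof}
The surface $X_\Delta(x,c)$ is a union of horizontal cylinders of integer heights and circumferences.
If all circumferences divide $K$, the sheared surface $X_\Delta(x+Kc,c)$ is isomorphic to it.
If $z_\Delta(c)=1$, there is one cylinder, of height $1$ and area $\langle x,c\rangle$.
\end{proof}

For large $K$ the vector $x+Kc$ is the real part of a point $P''\in\cF$ close to the ray of $P'$, and $z(P'')=z_\Delta(x+Kc)$.

\begin{lemma}\label{dense}
Any two points of $\cF$ are joined by a chain $P\to\dots\to P'$.
The positive multiples of $z$-knotted points with real part outside $\theta\Lambda$ are dense in $\cF$.
\end{lemma}

\begin{proof}
The imaginary part of $P$ is $x(-iP)$, so $P\to-iP\to-P\to iP\to P$.
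By openness, any two points near $P$ are joined by a chain.
The first claim follows, since $\cF$ is connected.

The closure of the set in the second claim is non-empty, because of $c_0$.
Suppose that it contains $P$ and that $P\to P'$.
Approximate $P$ by a point of the set and $P'$ by a multiple of an integral point.
Lemma \ref{twist} with large $K$ divisible by $3$ shows that $P'$ is in the closure too.
\end{proof}

For $c\in\Lambda$ put $T_c(x)=x+\langle x,c\rangle c$.
Let $\cT\subset\Sp(\Lambda)$ be the group generated by the $T_c$ with $c$ $z$-knotted.

\begin{lemma}\label{move}
Let $P\in\cF$ and let $W\subset\cF$ be a non-empty open cone.
Let $T_0\in\cT$, let $q$ be a positive integer and let $\mathcal Y$ be a proper algebraic subset of $\Sp(V)$.
Then there are $T\in\cT\setminus\mathcal Y$ with $T\equiv T_0\pmod q$ and a map from a conic neighbourhood of $P$ to $W$ which is given by $T$ on real parts and preserves $z$ on integral points.
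\end{lemma}

\begin{proof}
Modulo $q$, the map $T_0$ is a product of positive powers of the generators.
List the corresponding $z$-knotted points in the order of application.
By Lemma \ref{dense}, the groups $\{T_c^t:t\in\C\}$ with $c$ $z$-knotted generate $\Sp(V\otimes\C)$.
Being connected and algebraic, finitely many of them have product equal to this group.
Append the corresponding points to the list, and then a $z$-knotted point of $W$.
By Lemma \ref{dense} and openness, we can insert more $z$-knotted points to get a chain $P\to P_1\to\dots\to P_r\in W$.

Let $c_l=x(P_l)$.
Take small conic neighbourhoods $U_0,U_1,\dots,U_r$ of the points of the chain, with $U_r\subset W$.
For all large $k_l$ the map $T_{c_l}^{k_l}$ sends $U_{l-1}$ into $U_l$, and it preserves $z$ by Lemma \ref{twist}.
Put $T=T_{c_r}^{k_r}\cdots T_{c_1}^{k_1}$.
Choose $k_l$ congruent modulo $q$ to the exponents from $T_0$, and divisible by $q$ for the added points.
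Such vectors of large exponents are Zariski dense in $\C^r$, so we can avoid $\mathcal Y$.
\end{proof}

\begin{lemma}\label{local}
Let $x\notin\theta\Lambda$ be a $z$-knotted vector and $p$ a prime.
There is $c\in\Lambda$ such that $T_c\in\cT$ and $t\mapsto Q(T_c^tx)$ is a bijection of $\Z_p$.
\end{lemma}

\begin{proof}
We have $Q(T_c^tx)=Q(x)+t\langle x,c\rangle B(x,c)+t^2\langle x,c\rangle^2Q(c)$.
So it suffices to find $c$ with $T_c\in\cT$ and
\begin{equation}\label{three}
Q(c)\equiv0,\qquad B(x,c)\not\equiv0,\qquad B(x,\theta c)\not\equiv0\pmod p.
\end{equation}
For $p=2,3$ the first condition holds on the whole orbit $\Gamma c_0$.

Let $p=2$.
The orbit spans $\Lambda/2\Lambda$, so it contains $c$ with $B(x,c)$ odd.
This is enough, since $\theta\equiv1\pmod2$.

Let $p=3$.
The orbit spans $\Lambda/\theta\Lambda$, and $\theta x\notin3\Lambda$.
So it contains $c$ with $B(x,\theta c)\not\equiv0$.
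Since $\zeta^2-1=\zeta\theta$ and $\zeta\equiv-1\pmod\theta$, one of $c$ and $\zeta^2c$ satisfies \eqref{three}.

Let $p\ge5$.
Join $c,c'\in\Gamma c_0$ if $\langle c,c'\rangle\not\equiv0$.
Then $c$ is joined to $\zeta c$, as $\langle c,\zeta c\rangle=-72$.
The spans of the connected components in $\Lambda/p\Lambda$ are mutually orthogonal $\cE$-submodules.
By irreducibility their sum is everything, and it is direct because the form is non-degenerate.
If a reflection $g$ from (T2) permuted three of these spans cyclically, then $g-1$ would have rank at least $4$ over $\mathbb F_p$; but its rank is $2$.
So $\Gamma$ preserves each component, and there is only one.
A subspace invariant under $T_c$ contains $c$ or is orthogonal to $c$.
Hence the $T_c$ with $c\in\Gamma c_0$ act irreducibly modulo $p$.
By McLaughlin's theorem \cite{McL}, an irreducible group of symplectic maps over $\mathbb F_p$ generated by transvections is the full symplectic group.
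So $\cT c_0$ meets every non-zero class modulo $p$.
The quadric $Q\equiv0$ is not covered by two hyperplanes, so some $c\in\cT c_0$ satisfies \eqref{three}.
The map $T_c$ is conjugate to $T_{c_0}$ in $\cT$.
\end{proof}

\section{$Z$-monodromy}

\subsection{Definition}
Let $\cP$ be a connected component of the space of surfaces $Y\in\cQ(1,3^5)$ with a marked vertical ray at the simple zero.
We fix the sign of $\omega$ by letting a lift of this ray point upwards.
Then $\cP$ is a manifold with local coordinates $(a,a')\in E\times E$, where $a$ is the real part and $\dim E=14$.
Its monodromy group $\Pi\subset\Sp(E)$ is Zariski dense, since it contains powers of the transvections from Lemma \ref{zar}.
A {\it box} is a relatively compact set $D\subset\cP$ which the coordinates identify with a product $D_1\times D_2$ of open balls.

The next surgery is a variant of breaking up a zero, see \cite{MZ}.
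Let $w=u+i\eta$ with $-\pi/4<\arg w<3\pi/4$.
Turn the marked ray through the angle $\arg w$.
At right angles to it, draw two segments of length $|w|/2$ from the simple zero.
Suppose that they form an embedded arc without other zeros, and cut along this arc.
At the zero, one bank of the cut has angle $\pi$ and the other has angle $2\pi$.
Glue the two halves of the second bank to each other.
The simple zero disappears.
We get a surface $Y^w$ with one boundary circle, which is a segment of length $|w|$ with both ends at a corner of angle $4\pi$.

Let $w=u>0$, and identify the boundary with $\R/u\Z$, starting from the corner.
Suppose that all but finitely many vertical leaves of $Y^u$ are arcs with both ends on the boundary.
Their ends define an involution $M_u(Y)$ of $\R/u\Z$, outside a finite set.
By analogy with \cite{PT}, we call it the {\it $z$-monodromy} of $Y$.
By Lemma \ref{const}, it is constant along paths with constant real part on which the surgery is defined.

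For the rest of the section we fix $u>0$ and a surface $Y_0$ with rational real part $a_0$ for which $M_u(Y_0)$ is defined.
We also fix a lattice $L\ni a_0$ of the form $k^{-1}E_\Z$, where $E_\Z$ consists of the integral classes, and we give it covolume $1$.
Let $\mathcal S$ be the set of $Y\in\cP$ such that $M_u(Y)=M_u(Y_0)$ and the real part of $Y$ is obtained from $a_0$ by parallel transport.
If $D$ is a box and $N$ is large, the surgery is defined on the whole scaled box $ND$.
Therefore
$$\mathcal S\cap ND=S_N(D)\times ND_2$$
for a finite set $S_N(D)\subset L\cap ND_1$.

\subsection{Counting surfaces with a given $z$-monodromy}

\begin{lemma}\label{many}
There are $c>0$ and finitely many boxes $D$ such that $\sum_D|S_N(D)|\ge cN^{14}$ for all large $N$.
\end{lemma}

\begin{proof}
Let $J\subset\mathcal S$ be a small neighbourhood of $Y_0$ in the leaf $a=a_0$ which is a union of segments $\{(a_0,a'+ta_0):|t|\le t_0\}$.
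Let $J_N$ be its image under $(a,a')\mapsto(a/N,Na')$.
Then $NJ_N$ is a vertical stretch of $J$, so it lies in $\mathcal S$.
The $14$-dimensional volume of $J_N$ is $N^{14}\operatorname{vol}J$, and the areas of its surfaces stay in a fixed compact interval.

The segments become horocycle arcs.
A saddle connection with vector $(p,q)$ at the middle of a segment attains length at least $N(|q|+t_0|p|)$ on the arc.
This tends to infinity uniformly.
Minsky and Weiss \cite[Theorem 6.3]{MW} proved that there is a compact set which contains at least half of any horocycle arc on which every saddle connection attains length at least $1$.
Cover this set by finitely many boxes.
Since $J_N\cap D$ has volume at most $|S_N(D)|\operatorname{vol}D_2$, the lemma follows.
\end{proof}

\begin{lemma}\label{rigid}
Let $\cP'\to\cP$ be a covering with countably many sheets.
Let $e:\cP'\to[0,1]$ be a measurable function which locally depends only on $a$ and has bounded sums over the fibres.
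Then $e$ is almost everywhere equal to a locally constant function.
\end{lemma}

\begin{proof}
The set of surfaces with area in a compact interval has finite Masur--Veech volume \cite{Ve}.
So $e$ is square integrable on its preimage.
The universal cover of $\mathrm{SL}_2(\R)$ acts on this preimage and preserves the measure.
The function $e$ is invariant under the unipotent flow $(a,a')\mapsto(a,a'+ta)$.
By the Mautner phenomenon \cite{Mo}, it is invariant under the whole group.
Rotating through $\pi/2$, we see that $e$ locally depends only on $a'$ as well.
\end{proof}

Fix a sequence $N_j\to\infty$ and a non-principal ultrafilter on the indices.
All limits in $j$ are taken along it, and ``almost all $j$'' refers to it.
Consider the sequences $f=(f_j)$ in $\ell^2(L)$ with $N_j^{-14}\sum|f_j|^2$ bounded, and put
$$(f,g)=\lim N_j^{-14}\sum_{a\in L}f_j(a)\overline{g_j(a)}.$$
Modulo null sequences they form a Hilbert space $\cH$.
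Let $\hat L$ be the profinite completion of $L$.
For $\varphi\in C_c(E)$ and a periodic function $\psi$ on $L$, we identify $\varphi\otimes\psi$ with the sequence $\varphi(a/N_j)\psi(a)$.
This extends to an isometric embedding $L^2(E\times\hat L)\subset\cH$.

For a rational subspace $R\subset E$, let $A_R$ be the group of sequences $v_j\in R\cap L$ such that $\lim|v_j|/N_j=0$ and, for each $q$, we have $v_j\in qL$ for almost all $j$.
It acts on $\cH$ by unitary translations.
Let $\pi_R$ be the orthogonal projection onto the fixed vectors.
These projections commute with each other and with multiplication by $\varphi\otimes\psi$.
Up to changes for negligible sets of indices, $A_R+A_{R'}=A_{R+R'}$.
Hence $\pi_R\pi_{R'}=\pi_{R+R'}$.

\begin{lemma}\label{equi}
There is an integer $q_0$, independent of the sequence $N_j$ and of the ultrafilter, with the following property.
Let $D$ be a box containing a multiple of $Y_0$, and let $f_j$ be the indicator of $S_{N_j}(D)$.
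Then there are $\kappa>0$ and a function $\rho\ge0$ on $\hat L$ such that
$$\pi_Rf=1_{D_1}\otimes\rho$$
for every non-zero rational subspace $R$, and $\rho\ge\kappa$ almost everywhere on
$$O(a_0)=\{a\in\hat L:\ a\in a_0+q_0\hat L,\ \ a\notin p\hat L\ \text{for all primes}\ p\nmid q_0\}.$$
The number $q_0$ can be replaced by any of its multiples.
\end{lemma}

\begin{proof}
{\it Step 1.}
We prove that $\pi_Rf=\pi_Ef$ for all boxes, by descending induction on $\dim R$.
Let $0<d<14$ and suppose that the claim holds in dimensions greater than $d$.
For $\dim R=d$ consider the projection $\sigma_R=\pi_R-\pi_E$.
If $\varphi\in C_c(D_1)$ is non-negative, then
$$(\varphi\sigma_Rf,f)=\|\sigma_R(\varphi^{1/2}f)\|^2\le\int\varphi.$$
So this functional of $\varphi$ has a density $e_R:D_1\to[0,1]$.
The middle term involves only the values of $f$ on the support of $\varphi$.
Thus the densities agree on overlaps of boxes.
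They define a function $e$ on the covering of $\cP$ formed by the pairs $(Y,R)$, and locally $e$ depends only on $a$.

For distinct $R,R'$ of dimension $d$, the operator $\sigma_R\sigma_{R'}=\pi_{R+R'}-\pi_E$ annihilates $f$, and hence $\varphi^{1/2}f$.
So the vectors $\sigma_R(\varphi^{1/2}f)$ are mutually orthogonal, and Bessel's inequality gives $\sum_Re_R\le1$.
By Lemma \ref{rigid}, $e$ is locally constant, so $e_R$ is constant on each $\Pi$-orbit of subspaces.
These orbits are infinite, because $\Pi$ is Zariski dense.
Therefore $e_R=0$.
Since $f$ is a limit of vectors $\varphi^{1/2}f$, we get $\sigma_Rf=0$.

{\it Step 2.}
We show that $g=\pi_Ef$ lies in $L^2(E\times\hat L)$.
Fix $\delta>0$.
There is $q$ such that, for almost all $j$, each $v\in qL$ with $|v|\le N_j/q$ moves $g_j$ by at most $\delta$ in the normalized norm.
Otherwise, a diagonal choice of counterexamples for $q=1!,2!,\dots$ gives an element of $A_E$ which does not fix $g$.
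Average $g_j$ over these $v$ with a smooth weight in $v/N_j$.
The result is within $\delta$ of $g$.
On each class modulo $q$ it is a bounded equicontinuous family of functions of $a/N_j$.
We can take their supports uniformly bounded, since $g=\varphi g$ if $\varphi=1$ on $D_1$.
By the Arzel\`a--Ascoli theorem, the result belongs to $L^2(E\times\hat L)$.

All elements of $L^2(E\times\hat L)$ are fixed by $A_E$.
So $g$ is the orthogonal projection of $f$ onto this space, and $0\le g\le1$.

{\it Step 3.}
For each $q$, the averages of $g$ over the classes modulo $q$ agree on overlaps of boxes.
They define a function on the finite covering of $\cP$ formed by a surface and a class in $L/qL$.
By Lemma \ref{rigid}, it is locally constant.
Hence $g=1_{D_1}\otimes\rho$, where $\rho$ is $\Pi$-invariant and its mean $\kappa$ is the same for all boxes.
By Lemma \ref{many}, $\kappa>0$.

The average of $\rho$ is zero on the classes modulo $q$ which miss $\Pi a_0$, and is the same on all other classes.
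So it is at least $\kappa$ on them.
By martingale convergence, $\rho\ge\kappa$ almost everywhere on the closure of $\Pi a_0$.
By strong approximation \cite{No}, the Zariski dense group $\Pi$ has open closure in $\Sp(\hat L)$.
Therefore the closure of $\Pi a_0$ contains $O(a_0)$ if $q_0$ is sufficiently divisible.
\end{proof}

\section{Gluing Lemma}
Let $Y,Y'\in\cP$, let $w=u+i\eta$ be as above, and let $w'=s+i\eta'$ satisfy $\operatorname{Im}(w'/w)>0$.
Make a cylinder from the parallelogram spanned by $w$ and $w'$ by identifying the sides $w'$.
Attach $Y^w$ and $Y'^w$ to its ends, with their corners at the vertices.
Each corner becomes a cone point of angle $5\pi$.
We get the {\it connected sum} $Y\#_{w,w'}Y'\in\cQ(3^{12})$.

\begin{lemma}\label{glue}
Let $u>0$ and suppose that $X=Y\#_{u,s+i}Y'$ has rational real part.
\begin{enumerate}
\item If $X$ has only one vertical cylinder, then $M_u(Y)$ and $M_u(Y')$ are defined.
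\item If they are defined, then they determine $z(X)$, together with $s$ modulo $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case every regular vertical leaf crosses the connecting cylinder, since some leaf does.
In the second case every regular leaf again crosses it, and the successive crossings are found from the two involutions and the shift by $s$.
If the leaf through a point $t$ of the core circle meets this circle $k(t)$ times, then $z(X)=\int dt/k(t)$.
\end{proof}

Fix a box $D$ and $\varepsilon>0$ such that the surgery is defined on $D$ for $|w|<\varepsilon$.
The parameters $(Y,Y',w,w')$ with $Y,Y'\in D$ and $|w|<\varepsilon$ form a contractible set, so the sums can be marked continuously.
The periods of the sum are rational linear functions of the periods of $Y,Y'$ and of $w,w'$.
The construction is locally reversible, and $14+14+1+1=30$.
So the sums form an open set, and each choice of marking gives a rational linear isomorphism
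$$H\cong E\oplus E\oplus\R\oplus\R,\qquad x=(a,b,u,s),$$
where $a$ and $b$ are the real parts of $Y$ and $Y'$.
Now we bring the fullerenes into general position with respect to these coordinates.

\begin{lemma}\label{position}
For a suitable marking there are a point $P^*\in\cF$ with real part $x^*=(a^*,b^*,0,s^*)$ and a neighbourhood $\Omega\subset V$ of $x^*$ with the following properties.
\begin{enumerate}
\item The maps $(a,u)$ and $(b,u)$ from $V$ to $E\oplus\R$ are onto, and $(a,b,u)$ is injective on $V$.
\item Let $N>0$ and $x=(a,b,u,s)\in N\Omega$, and let $P_x\in\cF$ be the point near $NP^*$ with real part $x$.
Then $a,b\in ND_1$.
If $u>0$, then $P_x$ has the same vertical measured foliation as $Y\#_{u,s+i}Y'$ for all $Y,Y'\in ND$ with real parts $a,b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal N\supset\cF$ be the connected space of marked surfaces over $\cQ(3^{12})$, and let $G$ be the group of mapping classes preserving it.
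Apisa and Aygun \cite[Theorem 1.2]{AA} determined the smallest $\GL$-invariant subvariety containing the holonomy covers of a genus zero stratum of $k$-differentials, provided that some of the orders sum to $-k$.
We have $k=6$ and twelve simple poles, and their theorem says that no proper invariant subvariety of $\cQ(3^{12})$ contains the image of $\cF$.
Closed invariant sets are finite unions of invariant subvarieties \cite{EMM}, and $\cF$ is irreducible.
So $G\cdot\GL\cF$ is dense in $\mathcal N$.

For a non-empty open set $O\subset\mathcal N$, let $Z(O)$ be the Zariski closure, in the Grassmannian of $20$-dimensional subspaces of $H$, of the non-empty set
$$\{\gamma V:\ \gamma\in G,\ \ \gamma(\GL\cF)\cap O\ne\emptyset\}.$$
Clearly $Z(\GL O)=Z(O)$ and $Z(\gamma O)=\gamma Z(O)$.
Choose a non-empty open $O'\subset O$ with $Z(O')$ minimal.
Then $Z(O'')=Z(O')$ for all non-empty open $O''\subset\GL O'$.
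If $\gamma O'$ meets $\GL O'$, we take their intersection as $O''$ and get $\gamma Z(O')=Z(O')$.
By Lemma \ref{zar}, $Z(O')$ is invariant under $\Sp(H)$.
It contains a symplectic subspace, whose orbit is open.
Hence $Z(O)$ is the whole Grassmannian.

Take for $O$ a small neighbourhood of a sum with vertical $w$.
The conditions in (1) define a non-empty Zariski open set of subspaces.
So, after changing the marking of the sums, (1) holds and $gP\in O$ for some $g\in\GL$ and $P\in\cF$.
Composing $g$ with a small rotation, we make $w$ vertical on $gP$.
Write $g=\ell r$, where $r\in\C^*$ and $\ell$ preserves real parts, and put $P^*=rP$.

For $x$ near $x^*$, the surface $\ell P_x$ is a connected sum with real part $x$ and with $\eta>0$.
The matrices such as $\ell$ form a connected group, so Lemma \ref{const} applies to $P_x$ and $\ell P_x$.
If $u>0$, move the imaginary parts of the summands linearly inside $D_2$, and move $(\eta,\eta')$ linearly to $(0,1/N)$.
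The sum remains defined, because the condition $u\eta'-s\eta>0$ is linear.
Lemma \ref{const} and scaling by $N$ give (2).
\end{proof}

\section{Proof of Theorem \ref{main}}
Let $W\subset\cF$ be the preimage of the given set of shapes.
Suppose that the number of required fullerenes is $o(n_j^{17/2})$ for a sequence $n_j=2m_j\to\infty$.
Fix a non-principal ultrafilter, and let $\hat m=\lim m_j\in\hat\Z$.

\subsection{A family of $z$-knotted points}
We use the notation of Lemma \ref{position}.
By Lemma \ref{dense}, for some $N_0>0$ there is
$$x_0=(a_0,b_0,u_0,s_0)\in(N_0\Omega\cap\Lambda)\setminus\theta\Lambda$$
such that $u_0>0$ and $P_{x_0}$ is $z$-knotted.
Take $Y_0,Y_0'\in N_0D$ with real parts $a_0,b_0$.
Their $z$-monodromies for $u=u_0$ are defined, by Lemma \ref{glue}.
Choose $L$ containing $a(\Lambda)$ and $b(\Lambda)$.
Let $S_N$ and $S'_N$ be the sets $S_N(D)$ constructed from $Y_0$ and $Y_0'$.
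The lattice
$$\Lambda_0=\{x\in\Lambda:\ u=0,\ s\in u_0\Z\}$$
has rank $19$.
By Lemmas \ref{glue} and \ref{position}, for large $N$
\begin{equation}\label{family}
x\in(x_0+\Lambda_0)\cap N\Omega,\ \ a\in S_N,\ \ b\in S_N'\quad\Longrightarrow\quad P_x\text{ is $z$-knotted.}
\end{equation}
The sublattices $\Lambda_a=\Lambda_0\cap\{b=0\}$ and $\Lambda_b=\Lambda_0\cap\{a=0\}$ have rank $5$ and zero intersection.

Choose $q_0$ suitable for both $Y_0$ and $Y_0'$ in Lemma \ref{equi}.
We make it divisible by the indices of $a(\Lambda_0)$ and $b(\Lambda_0)$ in $L$, by the index of $\Lambda_0$ in $\Lambda\cap\{u=0\}$, and by all primes below a large absolute constant.

\subsection{Choice of a twist}
We claim that there is $T\in\cT$ with the following properties.
\begin{enumerate}
\item[(a)] The pairing $B(T\xi,T\xi')$ on $\Lambda_a\times\Lambda_b$ is non-degenerate.
\item[(b)] For each prime $p\mid q_0$ the equation $Q(Tx)=\hat m$ has a non-singular solution in $x_0+q_0(\Lambda_0\otimes\Z_p)$.
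\item[(c)] $T$ defines a map from a conic neighbourhood of $P^*$ to $W$ which preserves $z$ on integral points.
\end{enumerate}

Condition (a) is Zariski open on $\Sp(V)$, and we check that it can be satisfied.
Write $V$ as a sum of two Lagrangian subspaces, the second of which meets the span of $\Lambda_a+\Lambda_b$ trivially.
Expand the first and contract the second.
In the limit, the spans of $\Lambda_a$ and $\Lambda_b$ become complementary $5$-dimensional subspaces of a Lagrangian.
All such pairs form one orbit of $\Sp(V)$, so one pair with a non-degenerate pairing is enough.
If $e_1,\dots,e_{10}$ is an orthogonal complex basis of $V$, take the real spans of the $e_k$ and of the $e_k+e_{k+5}$, where $k\le5$.

For $p\mid q_0$, Lemma \ref{local} gives $c_p$ and $t_p\in\Z_p$ such that $x_0$ solves the equation in (b) for the map $T_{c_p}^{t_p}$.
The quadratic part of this equation has rank at least $18$ on $\Lambda_0$, so it is isotropic over $\mathbb Q_p$.
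If $x_0$ is singular, the quadric is a cone with vertex $x_0$ and has non-singular points arbitrarily near it.
By Hensel's lemma, a non-singular solution survives small $p$-adic changes of the map.
Let $T_0=\prod T_{c_p}^{k_p}$, where the integer $k_p$ is close to $t_p$ at $p$ and close to $0$ at the other primes dividing $q_0$.
Then (b) holds for all $T$ congruent to $T_0$ modulo a high power of $q_0$.
Lemma \ref{move} gives the claim.

Put $N=N_j=(m_j/Q(Tx^*))^{1/2}$.
Let $\varphi:V\to[0,1]$ be smooth, with $\varphi(x^*)>0$ and with compact support inside $\Omega$ and the neighbourhood from (c).
For $f,f'\in\cH$ consider
$$\cB(f,f')=\lim N^{-17}\sum_{\substack{x\in x_0+\Lambda_0\\ Q(Tx)=m_j}}\varphi(x/N)f_j(a)f'_j(b).$$
We will show that $\cB$ is well defined, and that it is positive on the indicators of $S_N$ and $S'_N$.

\subsection{The circle method}
Write $e(t)=e^{2\pi it}$ and $\|f_j\|^2=N^{-14}\sum|f_j|^2$.
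By Dirichlet's theorem, every $\alpha\in\R$ has the form $r/q+\beta$ with $\gcd(r,q)=1$, $q\le N$ and $|\beta|\le1/(qN)$.
Put $\lambda=q(1+N^2|\beta|)$.
We prove the bilinear estimate
\begin{equation}\label{bilinear}
\Big|\sum_{x\in x_0+\Lambda_0}\varphi(x/N)f_j(a)f_j'(b)\,e(\alpha Q(Tx))\Big|\ll N^{19}\lambda^{-5/2}\|f_j\|\,\|f_j'\|.
\end{equation}
Splitting into finitely many cosets, write $x=x_1+\xi+\xi'$.
Here $x_1$ runs over a coset of a lattice of rank $9$, while $\xi\in\Lambda_a$ and $\xi'\in\Lambda_b$; all coordinates are $O(N)$.
Then $a$ is an injective function of $(x_1,\xi)$, and $b$ is an injective function of $(x_1,\xi')$.
Fourier inversion separates the variables in $\varphi$.
The only term of $Q(Tx)$ involving both $\xi$ and $\xi'$ is $B(T\xi,T\xi')$.
By (a), in suitable bases it equals $\sum_{k=1}^5d_k\xi_k\xi_k'$ with non-zero integers $d_k$.

Consider the matrix $(e(\alpha dkl))$, where $d\ne0$ is fixed and $k,l=O(N)$.
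Let $\|t\|$ be the distance from $t$ to $\Z$.
Insert a Fej\'er weight in $l$ and apply Schur's test.
This bounds the squared norm of the matrix by a constant times
$$N\max_k\sum_{k'}\big(1+N\|\alpha d(k-k')\|\big)^{-2}\ll N\cdot\#\{h=O(N):\|\alpha h\|\le1/N\}.$$
Such $h$ lie in $O(1)$ classes modulo $q$.
Each class contains $O(\min(N/q,1/(Nq|\beta|)))$ of them, which is $O(N/\lambda)$.
So the norm is $O(N\lambda^{-1/2})$.
We apply this to the five pairs of variables and use the Cauchy--Schwarz inequality in $x_1$.
This gives \eqref{bilinear}.

Now detect the equation $Q(Tx)=m_j$ by integrating over $\alpha$ modulo $1$.
Since $\sum q^{-3/2}$ converges, \eqref{bilinear} shows that $\cB$ is a bounded form on $\cH$.
Keeping only the arcs with $q\le K$ and $|\beta|\le K/N^2$ changes it by $O(K^{-1/2})$ in norm.
The truncated form is
$$\cB_K(f,f')=\lim N^{-19}\sum_{x\in x_0+\Lambda_0}\Phi(x/N)\Psi(x)f_j(a)f_j'(b),$$
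where $\Phi\in C_c(V)$ and $\Psi$ is periodic.
These functions do not depend on $j$ for almost all $j$.
Indeed, $m_j/N^2$ is constant, and so is $m_j$ modulo $K!$ for almost all $j$.

Let $R\ne0$ be the span of $a(\Lambda_a)$.
An element of $A_R$ lifts to a sequence in $\Lambda_a$ which is $o(N)$ and eventually divisible by every integer.
Shifting $x$ by this lift preserves $b$ and $\Psi$, and it changes $\Phi$ by $o(1)$.
The maps $a$ and $b$ have fibres of size $O(N^5)$ on the range of summation, so the error is negligible.
Thus $\cB_K$, and hence $\cB$, does not change when $f$ is translated by $A_R$.
So $\cB(f,f')=\cB(\pi_Rf,f')$, and similarly in the second argument.

Let $f,f'$ be the indicators of $S_N,S_N'$.
The form $\cB$ is non-negative on non-negative functions.
Lemma \ref{equi} gives
\begin{equation}\label{lower}
\cB(f,f')=\cB(1_{D_1}\otimes\rho,1_{D_1}\otimes\rho')\ge\kappa\kappa'\,\cB(1_{D_1}\otimes1_{O(a_0)},1_{D_1}\otimes1_{O(b_0)}).
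\end{equation}

\subsection{End of the proof}
Keep in the definitions of $O(a_0)$ and $O(b_0)$ only the congruences modulo $q_0$ and the conditions at the primes $p\le K$.
The resulting periodic indicators converge in $L^2$ to the original ones.
For them, $\cB$ counts the points of a quadric of rank at least $18$ under congruence conditions.
By the classical Hardy--Littlewood formula (see, for example, \cite{Bi}), its value is a product $\sigma_\infty\prod_p\sigma_p$ of local densities, taken at $\hat m$.

We have $\sigma_\infty>0$, since $x^*$ is a non-singular point of the real quadric $Q(Tx)=Q(Tx^*)$ in the hyperplane $u=0$.
For $p\mid q_0$ we have $\sigma_p>0$ by (b).
For $p\nmid q_0$, the space $\Lambda_0/p\Lambda_0$ is a hyperplane in $\Lambda/p\Lambda$.
By (T1), the form $Q\circ T$ has rank at least $18$ on it.
So there are $p^{18}(1+O(p^{-2}))$ non-singular solutions modulo $p$, with an absolute constant.
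At most $2p^5$ of them have $a\equiv0$ or $b\equiv0$.
Hence $\sigma_p\ge1-O(p^{-2})$, which is positive by the choice of $q_0$.
The product is bounded below independently of $K$, and the right side of \eqref{lower} is positive.

Thus, for some $c>0$ and almost all $j$, at least $cN^{17}$ vectors $x$ satisfy the conditions of \eqref{family}, the equation $Q(Tx)=m_j$ and $\varphi(x/N)>0$.
By (c), they give distinct $z$-knotted points of $W$ with $n_j$ triangles.
These points lie in $NC$ for a fixed compact set $C\subset W$.
Therefore, on each of these spheres, every ball of bounded radius is isometric to a ball in the plane or in the cone of angle $5\pi/3$, once $j$ is large.
So the tiling has no loops or multiple edges, and it is dual to a fullerene.
By proper discontinuity, each fullerene is obtained a bounded number of times.
Since $N^{17}$ is a constant multiple of $n_j^{17/2}$, this contradicts the choice of the sequence $n_j$.
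Theorem \ref{main} follows. \qed

\end{document}
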